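\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Optimal Syndetic Partitions]{Optimal Syndetic Partitions, Paving and the Feichtinger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Bessel sequence with bound $1$ and squared norms $\delta$, indexed invariantly by a countable group, splits into at most $r$ syndetic Riesz basic sequences as soon as $r\delta>1$, and we give an explicit lower Riesz bound. Both the number of sets and the bound are optimal, already for Fourier frames. These results follow from a paving theorem for the von~Neumann algebra of a discrete group. We also show that invariance cannot be dropped. This disproves the conjecture that projections with diagonal at most $\alpha<1/2$ have non-trivial $2$-pavings.
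\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a group $G$ is \emph{syndetic} if $G=F^{-1}S$ for some finite set $F$. Lawton \cite{La}, for Fourier frames, and Paulsen \cite{Pa}, for Bessel sequences indexed invariantly by a countable group, showed that a finite partition into Riesz basic sequences can be replaced by one whose sets are syndetic. These theorems are conditional, and do not say how many sets are needed.

That finitely many sets suffice follows from the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS}. For a Bessel sequence with bound $1$ and squared norms at least $\delta$, Bownik, Casazza, Marcus and Speegle \cite{BCMS} showed that $O(1/\delta)$ sets suffice, and that two suffice if $\delta>3/4$. The paving theorem of Leake and Ravichandran \cite{LR} gives $r$ sets when $\delta>(2r-1)/r^2$. As far as we know this is the best result to date, even for Fourier frames. It asks for nearly twice as many sets as the dimension count $r\delta\ge1$. The conjecture recorded in \cite{LR} is that, for $r=2$, the condition $\delta>1/2$ is enough.

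In this paper we reach the threshold $r\delta>1$ for all invariant sequences, find the best lower Riesz bound, and disprove the conjecture for sequences that are not invariant. For $p,\delta\in[0,1]$ put
\[
c(\delta,p)=\Big(\sqrt{\delta(1-p)}-\sqrt{p(1-\delta)}\Big)^2 .
\]

\begin{thm}\label{thm1}
Let $G$ be a countable group and let $\{f_g\}_{g\in G}$ be a Bessel sequence with bound $1$ such that $\langle f_g,f_h\rangle$ depends only on $gh^{-1}$. Suppose that $\|f_g\|^2=\delta>0$. Then for every integer $r>1/\delta$, $G$ can be partitioned into at most $r$ syndetic sets $S_j$ such that each $\{f_g:g\in S_j\}$ is a Riesz basic sequence with lower bound $c(\delta,1/r)$.
\end{thm}

For a set $A\subseteq[0,1]^N$ of measure $|A|>0$, the \emph{Fourier frame} for $L^2(A)$ consists of the functions $f_m(t)=e^{2\pi i m\cdot t}\chi_A(t)$, $m\in\bb Z^N$. We call $S\subseteq\bb Z^N$ a \emph{Riesz set for $A$} if $\{f_m:m\in S\}$ is a Riesz basic sequence.

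\begin{thm}\label{thm2}
Let $A\subseteq[0,1]^N$ have positive measure.
\begin{enumerate}
\item If $r>1/|A|$, then $\bb Z^N$ can be partitioned into at most $r$ syndetic Riesz sets for $A$, with lower bound $c(|A|,1/r)$. If $r<1/|A|$, then $\bb Z^N$ is not a union of $r$ Riesz sets for $A$.
\item Let $T$ be a set of coset representatives for a subgroup $\Lambda\subseteq\bb Z^N$ of finite index $n$, and let $0<k<n$ with $k/n\ne|A|$. Then there is a set $S$, with exactly $k$ points in each $T+\lambda$, $\lambda\in\Lambda$, such that $\{f_m:m\in S\}$ is a Riesz basic sequence if $k/n<|A|$ and a frame for $L^2(A)$ if $k/n>|A|$. In both cases $c(|A|,k/n)$ is a lower bound.
\end{enumerate}
\end{thm}

Bownik and Londner \cite{BL} obtained a Riesz set with one point in each block of size $C/|A|$, for an absolute constant $C$, and with one point in each pair when $|A|>3/4$. Part (2) replaces these conditions by $n|A|>1$, which Landau's density theorem shows to be sharp. Chen and Liu \cite{CL} select $k$ vectors from each block of a general finite Parseval frame, under stronger numerical hypotheses. Frames and Riesz sequences near the critical density, without the sharp constant, are constructed in \cite{BV1,BV2}; see the latter for earlier work.

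The number $c(\delta,p)$ is the lower edge of the free Jacobi law. It is the bound found in \cite{MSS3} for choosing a single, unconstrained subset of a finite Parseval frame. Our next theorem shows that it cannot be increased in Theorems~\ref{thm1} and~\ref{thm2}. Here and below, upper density means upper Beurling density.

\begin{thm}\label{thm3}
Let $0<p<\delta<1$ and $t>c(\delta,p)$. There is a finite union of intervals $A\subseteq[0,1]$ with $|A|=\delta$ such that no set $S\subseteq\bb Z$ of upper density at least $p$ is a Riesz set for $A$ with lower bound $t$.
\end{thm}

Finally, Theorem~\ref{thm1} fails without the group.

\begin{thm}\label{thm4}
There is a Parseval frame, all of whose vectors have squared norm greater than $0.505$, that is not a union of two Riesz basic sequences. Consequently, there is a projection on $\ell^2$ with diagonal entries less than $0.495$ such that every $2$-paving of it has norm $1$.
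\end{thm}

We use the expected characteristic polynomials and interlacing families of \cite{MSS,LR}, but not the barrier method. In its place, invariance yields an exact identity for the roots of a quadratic polynomial attached to a single block. Combining real-rootedness with transitivity in this way is in the spirit of Csikv\'ari's work on matchings \cite{Cs}. Theorem~\ref{thm3} is a bound of Alon--Boppana type, and its proof adapts Schur complement calculations that are standard in random matrix theory.

\section{Proofs of the Main Results}

We first fix notation. Let $G$ be a countable group with identity $1$, let $0<k<n$ be integers and put $p=k/n$. Let $\cl I=G\times\{1,\dots,n\}$, $B_g=\{g\}\times\{1,\dots,n\}$ and $B_F=\bigcup_{g\in F}B_g$. Let $\cl M=M_n(VN(G))$ be the algebra of bounded operators on $\ell^2(\cl I)$ whose entry at $((g,a),(h,b))$ depends only on $gh^{-1}$, $a$ and $b$. For any bounded operator $Y$ set
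\[
\tau(Y)=\frac1n\sum_{i\in B_1}Y_{ii}.
\]
On $\cl M$ this is a faithful tracial state. We write $P_S$ for the diagonal projection onto $\ell^2(S)$ and $Y_S$ for the principal submatrix indexed by $S$. The inverse $Y_S^{-1}$ is extended by zero to $\ell^2(\cl I)$.

Let $\bb H$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\bb H$. The following operations take stable polynomials to polynomials that are stable or zero \cite[Lemma~2.4]{Wa}: differentiating, giving a variable a real value, replacing variables by positive multiples of a single variable, taking limits of bounded degree, and the inversion $f\mapsto w^df(-1/w)$, where $d\ge\deg_wf$. Hence so do extracting the coefficient of a power of $w$, and the polar derivative $f\mapsto d\cdot f-w\partial_wf$.

Fix $X\in\cl M$ with $0\le X\le I$, and $v\in\ell^2(\cl I)$. For a finite set $F\subseteq G$ and a function $j:F\to\{0,\dots,n\}$, let $\bb E_j$ be the average over all $S\subseteq B_F$ with $|S\cap B_g|=j(g)$ for $g\in F$. Put
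\[
D_j=\bb E_j\det(X-Z-\zeta vv^*)_S,
\]
where $Z$ is diagonal and equal to the variable $z_g$ on $B_g$. When $j$ is the constant $k$ we write $\bb E_F$ for $\bb E_j$, call the sets $S$ \emph{selectors on $F$}, and put
\[
D_F(z)=\bb E_F\det(X_S-z).
\]

\begin{lemma}\label{stable}
\begin{enumerate}
\item Each $D_j$ is stable. The roots of $D_F$ lie in $[0,1]$.
\item Fix $g\in F$ and the values of $j$ off $g$, and write $D_{(m)}$ for $D_j$ when $j(g)=m$. Then
\[
D_{(m+1)}-wD_{(m)}\quad\text{and}\quad D_{(m+1)}-2wD_{(m)}+w^2D_{(m-1)}
\]
are stable, for $0\le m<n$ and $0<m<n$, respectively.
\item There is a selector $S$ on $F$ such that the least eigenvalue of $X_S$ is at least the least root of $D_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X-Z-\zeta vv^*$. The polynomial
\[
\det\big(Y_{B_F}-\operatorname{diag}(w_i)\big)=\sum_{S\subseteq B_F}\det Y_S\prod_{i\in B_F\setminus S}(-w_i)
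\]
is stable, because the matrix has negative definite imaginary part when the variables lie in $\bb H$. Set $w_i=w_h$ for $i\in B_h$ and extract a coefficient in each $w_h$. This gives a multiple of $D_j$, which is nonzero since $D_j>0$ when $\zeta=0$ and all $z_h<0$. In particular $D_F$ is real-rooted. Its terms have a common sign on each component of $\bb R\setminus[0,1]$, so (1) follows.

If we keep the variable $w=w_g$, we find that $\sum_l\binom nlD_{(l)}(-w)^{n-l}$ is stable. Up to a constant, differentiation turns this into the polynomial of the same form built from $D_{(0)},\dots,D_{(n-1)}$, and the polar derivative turns it into the one built from $D_{(1)},\dots,D_{(n)}$. Iterating gives (2).

Part (3) is the interlacing argument of \cite{MSS,LR}. Setting $w_i=\lambda_iw_h$ for $i\in B_h$ shows that
\[
\sum_S\det(X_S-z)\prod_{i\in B_F\setminus S}\lambda_i,
\]
summed over the selectors, is real-rooted for all $\lambda_i>0$. Letting $\lambda_i$ tend to $0$ or $\infty$ imposes the condition $i\in S$ or $i\notin S$. Now decide the indices one at a time. At each step the sum over the remaining selectors splits into two sums, all of whose positive combinations are real-rooted. If both are nonempty they therefore have a common interlacing \cite{MSS}, so the least root of one of them is at least the least root of their sum. Keep that one and continue.
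\end{proof}

For $z\notin[0,1]$ define
\[
\Gamma_F(z)=D_F(z)^{-1}\,\bb E_F\big[\det(X_S-z)\,(X_S-z)^{-1}\big].
\]
Limits in $F$ are taken along the net of finite subsets of $G$.

\begin{lemma}\label{limit}
There are positive measures $\mu_{F,v}$ on $[0,1]$, of mass $p\|P_{B_F}v\|^2$, such that
\[
\langle\Gamma_F(z)v,v\rangle=\int\frac{d\mu_{F,v}(x)}{x-z}.
\]
They converge weak* to a measure $\mu_v$, and $\Gamma_F(z)$ converges weakly to an operator $\Gamma(z)\in\cl M$.
\end{lemma}

\begin{proof}
For $j=k$ and all $z_g=z$ we have
\begin{equation}\label{rankone}
D_j=D_F(z)\big(1-\zeta\langle\Gamma_F(z)v,v\rangle\big).
\end{equation}
By stability, $\langle\Gamma_F(z)v,v\rangle$ has nonnegative imaginary part on $\bb H$. It is a real rational function with poles in $[0,1]$, and it equals $-p\|P_{B_F}v\|^2/z+O(z^{-2})$ at infinity. This gives $\mu_{F,v}$.

Now fix $z<0$. By Lemma~\ref{stable}(2), the function $\zeta\mapsto D_{(m+1)}/D_{(m)}$ maps $\bb H$ into the closed lower half-plane. It is positive at $\zeta=0$, so its logarithmic derivative there is at most $0$. Adding over $0\le m<k$ and using \eqref{rankone} gives $\Gamma_{F\setminus\{g\}}(z)\le\Gamma_F(z)$. So $\langle\Gamma_F(z)v,v\rangle$ converges for every $z<0$.

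A measure on $[0,1]$ is determined by its Stieltjes transform on $(-\infty,0)$, so the measures $\mu_{F,v}$ converge. By polarization, the bounded net $\Gamma_F(z)$ converges weakly for every $z\notin[0,1]$. Right translation by $h$ carries $\Gamma_F$ to $\Gamma_{Fh}$. Hence the limit is invariant under right translations, that is, it lies in $\cl M$.
\end{proof}

With $\{e_i\}$ the standard basis, let
\[
\mu=\frac1n\sum_{i\in B_1}\mu_{e_i},\qquad \gamma(z)=\tau(\Gamma(z))=\int\frac{d\mu(x)}{x-z}.
\]
The measure $\mu$ has mass $p$, so $u(z)=p/\gamma(z)$ is defined on $\bb H$ and has negative imaginary part.

In the next three lemmas \emph{$X$ is a projection and $p<\delta=\tau(X)<1$.} Write $c=c(\delta,p)$ and
\[
\beta(z)=\delta-p-(1-2p)z.
\]
Expanding both sides shows that
\begin{equation}\label{disc}
\beta(x)^2-4p(1-p)x(1-x)=(x-c)(x-c_+),
\end{equation}
where $c_+=\big(\sqrt{\delta(1-p)}+\sqrt{p(1-\delta)}\big)^2$ and $0<c<c_+\le1$. The following identity is the heart of the proof.

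\begin{lemma}\label{identity}
For each $z\in\bb H$ there are $u_1,u_2$ in the closed lower half-plane such that $u(z)=(u_1+u_2)/2$ and
\begin{equation}\label{key}
(1-p)u_1u_2-\beta(z)u(z)+pz(1-z)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=X-z$, let $1\in F$ and let $S$ be a selector on $F$. If $i\in S$, then
\[
(M_S^{-1})_{ii}=\frac{\det M_{S\setminus\{i\}}}{\det M_S},\qquad (MM_S^{-1})_{ii}=1,\qquad (M-MM_S^{-1}M)_{ii}=0.
\]
If $i\notin S$, the first two entries vanish and the third is the Schur complement $\det M_{S\cup\{i\}}/\det M_S$. Multiply by $\det M_S$ and average over $S$ and $i\in B_1$. In the notation of Lemma~\ref{stable}(2), with $g=1$, $\zeta=0$, $Z=z$ and $j=k$ off $g$, we obtain
\begin{gather*}
\tau(\Gamma_F)=p\,\frac{D_{(k-1)}}{D_{(k)}},\qquad \tau(M\Gamma_F)=p,\\
\tau(M-M\Gamma_FM)=(1-p)\,\frac{D_{(k+1)}}{D_{(k)}}.
\end{gather*}
By that lemma, the roots of $w^2-2wD_{(k)}/D_{(k-1)}+D_{(k+1)}/D_{(k-1)}$ lie in the closed lower half-plane. The displayed formulas show that this quadratic converges as $F$ increases. Let $u_1,u_2$ be the roots of the limit. Then $u_1+u_2=2u(z)$, $\tau(M\Gamma)=p$ and
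\[
\tau(M-M\Gamma M)=(1-p)u_1u_2/u(z).
\]
On the other hand, $\Gamma\in\cl M$ and $\tau$ is a trace on $\cl M$. Since $X^2=X$, we have $M^2=(1-2z)M+z(1-z)$, and so
\[
\tau(M-M\Gamma M)=\tau(M)-\tau(M^2\Gamma)=\beta(z)-z(1-z)\gamma(z).
\]
Comparing the two expressions gives \eqref{key}.
\end{proof}

\begin{lemma}\label{gap}
The measure $\mu$ is supported in $[c,1]$.
\end{lemma}

\begin{proof}
Let $h(x,w)=(1-p)w^2-\beta(x)w+px(1-x)$. Its discriminant in $w$ is \eqref{disc}. Let $u_*=\beta(c)/(2(1-p))$ be its double root at $x=c$. Then $u_*>0$, because $\beta(0)>0$ and, by \eqref{disc}, $\beta$ has no zero in $(0,c]$. The function $h(\cdot,u_*)$ is concave, vanishes at $c$ and is positive on $(c,c_+)$. Hence $h(x,u_*)<0$ for all $x<c$.

The function $\psi=1/(u-u_*)$ maps $\bb H$ into $\bb H$. We claim that $\im\psi(z)\to0$ as $z\to x$, for each $x<c$. It suffices to consider sequences $z_l\to x$ along which $u(z_l)$ converges in the Riemann sphere. If the limit is $\infty$, then $\psi(z_l)\to0$. Otherwise $u_1+u_2$ and, by \eqref{key}, $u_1u_2$ stay bounded, and we may assume that $u_1$ and $u_2$ converge.

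Since $h(x,u_*)<0$, the roots of $h(x,\cdot)$ are real numbers $u_0\pm R$ with $|u_*-u_0|<R$. In the limit, \eqref{key} reads
\[
(u_1-u_0)(u_2-u_0)=R^2.
\]
Two numbers in the closed lower half-plane with positive product are real and of the same sign. Thus $\lim u(z_l)=(u_1+u_2)/2$ is real and at distance at least $R$ from $u_0$. So it differs from $u_*$, and $\psi(z_l)$ has a real limit. This proves the claim.

By the reflection principle, $\psi$ continues analytically across $(-\infty,c)$, where it is real and nondecreasing. As $x\to-\infty$ we have $u(x)\to+\infty$. Therefore $\psi>0$ on all of $(-\infty,c)$. It follows that $\gamma=p\psi/(1+u_*\psi)$ is analytic and real on this interval, and Stieltjes inversion completes the proof.
\end{proof}

To return to finite sets we use a consequence of the Helton--Vinnikov theorem \cite{HV}, stated in \cite{BB} and \cite{MSS}: \emph{a real stable polynomial in two variables $s,t$ of total degree $d$ equals $\pm\det(C-sQ-tQ')$, for $d\times d$ Hermitian matrices $C,Q,Q'$ with $Q,Q'\ge0$.}

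\begin{lemma}\label{roots}
For every finite $F\subseteq G$, all roots of $D_F$ are at least $c$.
\end{lemma}

\begin{proof}
Let $F'\supseteq F$ be finite. Let $f(s,t)$ be the polynomial $D_j$ for $j=k$ on $F'$, with $\zeta=0$, $z_g=s$ on $F$ and $z_g=t$ on $F'\setminus F$. It is real stable. Its homogeneous part of top degree is $(-s)^{d_1}(-t)^{d_2}$, where $d_1=k|F|$ and $d_2=k|F'\setminus F|$.

In the representation above, therefore, the sign is $+$ and $\det(Q+Q')=1$. Multiplying on both sides by $(Q+Q')^{-1/2}$, we may assume that $Q'=I-Q$. Then $\det(sQ+t(I-Q))=s^{d_1}t^{d_2}$, so $Q$ is a projection of rank $d_1$. Comparing coefficients of $t^{d_2}$ shows that the roots of $D_F$ are the eigenvalues of the compression of $C$ to the range of $Q$.

Computing $-\partial_s\log f$ at $s=t=z$ in two ways gives
\[
\tr Q(C-z)^{-1}=\sum_{i\in B_F}\langle\Gamma_{F'}(z)e_i,e_i\rangle .
\]
Hence $\tr Q\varphi(C)=\sum_{i\in B_F}\int\varphi\,d\mu_{F',e_i}$ for every continuous $\varphi$. Take $\varphi(x)=\max(c-x,0)$. If $\rho$ is a root of $D_F$, choose a unit vector $y$ in the range of $Q$ with $\langle Cy,y\rangle=\rho$. Then
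\[
c-\rho\le\langle\varphi(C)y,y\rangle\le\tr Q\varphi(C)=\sum_{i\in B_F}\int\varphi\,d\mu_{F',e_i}.
\]
As $F'$ increases, the right side tends to $n|F|\int\varphi\,d\mu$, which is $0$ by Lemma~\ref{gap}.
\end{proof}

\begin{thm}\label{selection}
Let $G$ be a countable group and let $X\in M_n(VN(G))$ satisfy $0\le X\le I$ and $\tau(X)=\delta>k/n$. Then there is a set $S$, with exactly $k$ points in each $B_g$, such that $P_SXP_S\ge c(\delta,k/n)P_S$.
\end{thm}

\begin{proof}
If $\delta=1$, then $X=I$ and any $S$ will do. Suppose that $\delta<1$ and that $X$ is a projection. Lemmas~\ref{stable}(3) and~\ref{roots} give a selector with the required bound on every finite $F$. The bound passes to subsets and is tested on finitely supported vectors, so compactness gives $S$.

For general $X$, consider the projection $\widetilde X=\int_{[0,1]}^\oplus\chi_{(s,1]}(X)\,ds$ on $L^2([0,1];\ell^2(\cl I))$. The Fourier transform identifies this space with $\ell^2(\bb Z\times\cl I)$, and $\widetilde X$ with an element of $M_n(VN(\bb Z\times G))$. The compression of $\widetilde X$ to $\ell^2(\{0\}\times\cl I)$ is $\int_0^1\chi_{(s,1]}(X)\,ds=X$, so $\tau(\widetilde X)=\delta$. Apply the first case to $\widetilde X$ and intersect the resulting set with $\{0\}\times\cl I$.
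\end{proof}

Syndetic sets are obtained as in \cite{La,Pa}. We include the short argument.

\begin{lemma}[Lawton, Paulsen]\label{syndetic}
Let $\Omega\subseteq\{1,\dots,r\}^G$ be nonempty, closed and invariant under right translations. Then some $\kappa\in\Omega$ has all its nonempty level sets syndetic.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $\Omega$ is minimal. Let $\kappa\in\Omega$ take the value $j$. The elements of $\Omega$ that omit $j$ form a proper closed invariant subset, so there are none. By compactness there is a finite set $F$ on which every element of $\Omega$ takes the value $j$. Applying this to the translates of $\kappa$, we see that every set $Fg$ meets $\kappa^{-1}(j)$.
\end{proof}

\begin{thm}\label{pavingthm}
Let $G$ be a countable group and let $X\in VN(G)$ satisfy $0\le X\le I$ and $\tau(X)=\delta>1/r$. Then $G$ can be partitioned into at most $r$ syndetic sets $S_j$ with $P_{S_j}XP_{S_j}\ge c(\delta,1/r)P_{S_j}$.
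\end{thm}

\begin{proof}
Apply Theorem~\ref{selection} to $X\otimes I_r$ with $n=r$ and $k=1$. The set obtained is the graph of a function $\kappa:G\to\{1,\dots,r\}$ whose level sets satisfy the inequality. The set of all such functions is closed and invariant under right translations, so Lemma~\ref{syndetic} applies.
\end{proof}

\begin{remark}
Let $X\in VN(G)$ be self-adjoint with zero diagonal and $\|X\|\le1$, and let $r\ge3$. Applied to $(I-X)/2$, the theorem gives at most $r$ syndetic sets with
\[
P_{S_j}XP_{S_j}\le\frac{2\sqrt{r-1}}{r}\,P_{S_j}.
\]
Take the common refinement with a partition for $-X$ and use Lemma~\ref{syndetic} again. This paves $X$ to norm at most $2\sqrt{r-1}/r$ by at most $r^2$ syndetic sets, and so makes the paving theorem of \cite{Pa} unconditional and explicit for such $X$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The Gram matrix $X=(\langle f_h,f_g\rangle)_{g,h}$ lies in $VN(G)$, with $0\le X\le I$ and $\tau(X)=\delta$. The inequality $P_SXP_S\ge cP_S$ says exactly that $\{f_g:g\in S\}$ has lower Riesz bound $c$. Now apply Theorem~\ref{pavingthm}.
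\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The Gram matrix $X$ of the Fourier frame is the matrix of multiplication by $\chi_A$. It is a projection in $VN(\bb Z^N)$ of trace $|A|$, so the first assertion of (1) follows from Theorem~\ref{thm1}. By Landau's theorem \cite{Lan,NO}, a Riesz set for $A$ has upper density at most $|A|$. Among $r$ sets covering $\bb Z^N$ one has upper density at least $1/r$, which gives the second assertion.

For (2), identify $\bb Z^N$ with $\Lambda\times T$, so that $X\in M_n(VN(\Lambda))$. If $k/n<|A|$, apply Theorem~\ref{selection}. If $k/n>|A|$, apply it to $I-X$ and $n-k$, and let $S$ be the complement of the set $R$ obtained. With $c=c(1-|A|,1-k/n)=c(|A|,k/n)$ we have
\[
\|XP_RX\|=\|P_RXP_R\|\le1-c.
\]
Hence $XP_SX\ge cX$, which is the lower frame inequality.
\end{proof}

We turn to the optimality of the constant. The first step is to show that a random selection cannot beat it, even if we ignore a small part of the spectrum.

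\begin{lemma}\label{random}
Let $0<q<y<1$ and $c(y,q)<t<1$. Suppose that for each $d\in\bb N$ we are given a unital C*-algebra with a tracial state $\tau$, a projection $Y$ with $\tau(Y)=y$, and finitely many projections $E_b$ with sum $I$. Let $Q=\sum_b\eta_bE_b$, where the $\eta_b\in\{0,1\}$ are independent with mean $q$. Define measures $\nu_d$ by $\int\varphi\,d\nu_d=\bb E\,\tau(Q\varphi(QYQ))$. Then no weak* cluster point of $(\nu_d)$ is supported in $[t,1]$.
\end{lemma}

\begin{proof}
Suppose, after passing to a subsequence, that $\nu_d$ converges to a measure on $[t,1]$. Define $\beta$ as before, with $y,q$ in place of $\delta,p$. By \eqref{disc} we can fix $x\in(c(y,q),t)$ such that
\[
\beta(x)<2\sqrt{q(1-q)x(1-x)}.
\]
Let $z=x+i\epsilon$ with $0<\epsilon<1$. Put $M=Y-z$ and $\Gamma=(QMQ)^{-1}$; all inverses are taken in the appropriate corners. Define $\Gamma_b$ in the same way with $Q(I-E_b)$ in place of $Q$, and set
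\[
U_b=E_b(M-M\Gamma_bM)E_b.
\]
Then $U_b$ is independent of $\eta_b$, and $\|U_b\|\le6/\epsilon$. The Schur complement formulas give $E_b(M-M\Gamma M)E_b=(1-\eta_b)U_b$, and $E_b\Gamma E_b=U_b^{-1}$ when $\eta_b=1$.

Write $\cl E(T)=\sum_bE_bTE_b$. Then $\cl E(\Gamma)^{-1}=\sum_b\eta_bU_b$, and independence gives
\[
q\,\bb E\,\tau(M-M\Gamma M)=(1-q)\,\bb E\,\tau(\cl E(\Gamma)^{-1}).
\]
Since $\bb E\,\tau(M\Gamma)=q$ and $M^2=(1-2z)M+z(1-z)$, this becomes
\begin{equation}\label{cavity}
\bb E\,\tau\big((1-q)\cl E(\Gamma)^{-1}+qz(1-z)\cl E(\Gamma)\big)=q\beta(z).
\end{equation}

Let $R(w)=(\max(QYQ,t)-w)^{-1}$ in the corner of $Q$, and let $V=\cl E(R(x))$. Then $Q\le V\le(t-x)^{-1}Q$. So in norm, uniformly in $d$,
\[
\cl E(R(z))=V+O(\epsilon),\qquad \cl E(R(z))^{-1}=V^{-1}+O(\epsilon).
\]
For fixed $\epsilon$, our assumption gives $\bb E\|\Gamma-R(z)\|_2^2\to0$, where $\|T\|_2^2=\tau(T^*T)$. The map $\cl E$ contracts $\|\cdot\|_2$, and the inverses involved are bounded independently of $d$. We may therefore replace $\Gamma$ by $R(z)$ in \eqref{cavity}, with an error that tends to $0$ as $d\to\infty$. Thus
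\[
\bb E\,\tau\big((1-q)V^{-1}+qx(1-x)V\big)=q\beta(x)+O(\epsilon)+o(1).
\]
By the arithmetic-geometric mean inequality, the left side is at least $2q\sqrt{q(1-q)x(1-x)}$. For small $\epsilon$ this contradicts the choice of $x$.
\end{proof}

The second step is to construct one set $A$ that behaves like a random set against every $S$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume that $t<1$. Shrinking $A$ can only decrease lower Riesz bounds, and we are free to increase $\delta$ slightly. So it suffices to find finite unions of intervals $A_d$, with $|A_d|\to\delta$, that have the stated property for all large $d$.

Let $L=\lceil e^{\sqrt d}\rceil$. For large $d$ there are $a_1,\dots,a_d\in\bb Z/L$ such that
\begin{enumerate}
\item[(a)] $\big|\frac1d\sum_je^{2\pi ia_jb/L}\big|\le d^{-1/5}$ for every $b\not\equiv0\pmod L$;
\item[(b)] $\sum_jm_ja_j\not\equiv0\pmod L$ for all integers $m_j$ with $0<\sum_j|m_j|\le d^{1/3}$.
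\end{enumerate}
Indeed, for independent uniform $a_j$, Hoeffding's inequality shows that (a) fails with probability at most $4L\exp(-d^{3/5}/4)$. Condition (b) fails with probability at most $d^{1/3}(2d+1)^{d^{1/3}}/L$.

On $L^2[0,1]=\ell^2(\bb Z)$, let $E_b$ be multiplication by the characteristic function of $[b/L,(b+1)/L)$, for $0\le b<L$. Put
\[
U=\sum_be^{2\pi ib/L}E_b,\qquad W=\frac1{\sqrt{2d}}\sum_{j=1}^d(U^{a_j}+U^{-a_j}),\qquad W'=\sum_bg_bE_b,
\]
where the $g_b$ are independent standard real Gaussians. Choose $\theta$ with $\bb P(g_b>\theta)=\delta$. The operator $W$ is multiplication by a real step function. Let $A_d$ be the set where that function exceeds $\theta$, and let $X$ be multiplication by $\chi_{A_d}$.

For each $d$ let $S=S_d\subseteq\bb Z$ have upper density at least $p$. After thinning $S$, there are intervals $J_m$ with $|J_m|\to\infty$ and $|S\cap J_m|/|J_m|\to p$. Define $\tau(T)$ as the limit of $|J_m|^{-1}\tr(P_{J_m}T)$ along a free ultrafilter. If $T$ is a Laurent operator or a diagonal operator, the Hilbert--Schmidt norm of $[P_{J_m},T]$ is $o(|J_m|^{1/2})$. Hence $\tau$ is a tracial state on the C*-algebra these operators generate, and $\tau(P_S)=p$.

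We claim that for fixed $\ell$ and $T_1,\dots,T_\ell\in\{I,P_S\}$,
\begin{equation}\label{wick}
\tau(WT_1\cdots WT_\ell)-\bb E\,\tau(W'T_1\cdots W'T_\ell)\longrightarrow0\qquad(d\to\infty).
\end{equation}
The unitary $U$ maps $\ell^2(m+L\bb Z)$ onto $\ell^2(m+1+L\bb Z)$, and $P_S$ preserves these spaces. So a word $U^{\pm a_{j_1}}T_1\cdots U^{\pm a_{j_\ell}}T_\ell$ has trace zero unless its exponents sum to $0$ modulo $L$. By (b), each index must then occur equally often with the two signs. In particular, both terms of \eqref{wick} vanish for odd $\ell$.

Let $\ell$ be even. Words with fewer than $\ell/2$ distinct indices contribute $O(1/d)$. Up to such an error, the first term of \eqref{wick} is therefore a sum over the pairings of the $\ell$ positions. Each pair carries $U^a$ and $U^{-a}$, and we average independently, for each pair, over the two orders and over $a\in\{a_1,\dots,a_d\}$. For contractions $T,T'$ we have
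\[
\tau(U^aTU^{-a}T')=\sum_{b,b'}e^{2\pi ia(b-b')/L}\,\tau(E_bTE_{b'}T'),
\]
and $\sum_{b,b'}|\tau(E_bTE_{b'}T')|\le\|T\|_2\|T'\|_2\le1$ by the Cauchy--Schwarz inequality. By (a) we may thus average over all $a\in\bb Z/L$ instead, one pair at a time, with an error of at most $d^{-1/5}$ each time. The new average replaces $U^a,U^{-a}$ by $E_b,E_b$ and sums over $b$. This is Wick's formula for the second term, which proves \eqref{wick}.

Taking all $T_i=I$, we see that the distribution of $W$ converges in moments to the standard Gaussian. In particular $|A_d|\to\delta$. Now approximate $\chi_{(-\infty,\theta]}$ by polynomials in $L^\ell$ of the Gaussian measure and apply H\"older's inequality for $\tau$. It follows that \eqref{wick} remains true with $W$ and $W'$ replaced by $I-X$ and $Q=\sum_{g_b\le\theta}E_b$.

Suppose that $P_SXP_S\ge tP_S$ for infinitely many $d$. Along these $d$, for every $\ell\ge1$,
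\[
\bb E\,\tau\big((QP_SQ)^\ell\big)=\tau\big((P_S(I-X)P_S)^\ell\big)+o(1)\le(1-t)^\ell+o(1).
\]
So for $Y=I-P_S$, every cluster point of the measures $\nu_d$ of Lemma~\ref{random} is supported in $[t,1]$. Here $y=1-p$, $q=1-\delta$ and $c(y,q)=c(\delta,p)<t$, contradicting that lemma.
\end{proof}

It remains to construct the counterexample. It is assembled from copies of a frame of five vectors in $\bb C^3$. With $\omega=e^{2\pi i/3}$, let
\[
v_j=\frac12e_1+\frac{\omega^j}{\sqrt3}e_2\quad(j=0,1,2),\qquad v_\pm=\frac1{\sqrt2}\Big(\pm\frac i2e_1+e_3\Big).
\]
These form a Parseval frame. Put $\xi=(\sqrt2e_1+e_3)/\sqrt3$ and $\xi'=(e_1-\sqrt2e_3)/\sqrt3$. Then
\begin{equation}\label{norms}
\|v_j\|^2=\tfrac7{12},\quad|\langle v_j,\xi\rangle|^2=\tfrac16,\qquad\|v_\pm\|^2=\tfrac58,\quad|\langle v_\pm,\xi\rangle|^2=\tfrac14.
\end{equation}
Let $y_1,\dots,y_7$ be the list consisting of $e_2$ four times and $\xi'$ three times. These are unit vectors in the plane $\cl K=\xi^\perp$.

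\begin{lemma}\label{five}
Suppose that the five vectors are split into two linearly independent sets. Then the span of either set contains vectors $y_l+\alpha_l\xi$, $1\le l\le7$, with $\sum_l|\alpha_l|^2=6$.
\end{lemma}

\begin{proof}
Each set has at most three elements, and hence at least two. Each contains some $v_j$, because $v_0,v_1,v_2$ are dependent. So its span contains $\nu^\perp$, where
\[
\nu=e_3\qquad\text{or}\qquad\nu=e_1-\frac{\sqrt3}2\omega^je_2\pm\frac i2e_3.
\]
Take $\alpha_l=-\langle y_l,\nu\rangle/\langle\xi,\nu\rangle$. The squared moduli of the inner products of $\nu$ with $e_2,\xi',\xi$ are $0,\frac23,\frac13$ in the first case and $\frac34,\frac12,\frac34$ in the second. In both cases the sum is $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By an \emph{$\epsilon$-system} we mean a finite family in a finite-dimensional space $\cl H$, with Bessel bound $1$ and squared norms greater than $0.505$, together with unit \emph{test vectors} $x_1,\dots,x_m\in\cl H$ having the following property. Whenever the family is split into two linearly independent sets, the span $\cl L$ of either set satisfies
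\[
\frac1m\sum_b\dist(x_b,\cl L)^2\le\epsilon.
\]
One unit vector, which is also the test vector, is a $1$-system. We show how to pass from $\epsilon$ to $\frac{48}{49}\epsilon$.

Given an $\epsilon$-system, take a large integer $D\ge m$ and place a copy of the family in each summand of $\cl H^D$. The vectors
\[
w_b=D^{-1/2}\big(e^{2\pi ibs/D}x_b\big)_{s=1}^D,\qquad1\le b\le m,
\]
are orthonormal. Let $\Pi$ be the projection onto their span, let $\phi=8/15$ and put $B=(I-\phi\Pi)^{1/2}$. Replace each vector $f$ of each copy by $Bf$, and call the resulting vectors \emph{old}. Their frame operator is at most $I-\phi\Pi$. Since $\|Bf\|^2\ge\|f\|^2-m/D$, their squared norms exceed $0.505$ when $D$ is large.

Suppose that the old vectors are split into two independent sets. As $B$ is invertible, this splits each copy into independent sets. The span of either set has the form $\cl L_0=B(\bigoplus_s\cl L_s)$. Since $Bw_b=\sqrt{1-\phi}\,w_b$ and $\|B\|\le1$,
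\[
(1-\phi)\dist(w_b,\cl L_0)^2\le\dist\Big(w_b,\bigoplus_s\cl L_s\Big)^2=\frac1D\sum_{s=1}^D\dist(x_b,\cl L_s)^2.
\]
Averaging over $b$ gives
\begin{equation}\label{ports}
\frac1m\sum_b\dist(\sqrt\phi\,w_b,\cl L_0)^2\le\frac\phi{1-\phi}\,\epsilon=\frac87\,\epsilon.
\end{equation}

Let $J_b:\bb C^3\to\cl H^D\oplus\cl K^m$ be the injective linear map that identifies $\cl K$ with its $b$-th copy and sends $\xi$ to $\sqrt\phi\,w_b$. To the old vectors adjoin $J_bv_j$ and $J_bv_\pm$, for all $b$ and $j$. The adjoined vectors have frame operator $\phi\Pi\oplus I$, so the whole family has Bessel bound $1$. By \eqref{norms}, their squared norms are
\[
\tfrac7{12}-\tfrac7{15}\cdot\tfrac16=\tfrac{91}{180}\qquad\text{and}\qquad\tfrac58-\tfrac7{15}\cdot\tfrac14=\tfrac{61}{120},
\]
and both exceed $0.505$. Take the $7m$ vectors $J_by_l$ as test vectors. If the new family is split into two independent sets and $\cl L$ is the span of either one, then Lemma~\ref{five} gives, for each $b$,
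\[
\frac17\sum_l\dist(J_by_l,\cl L)^2\le\frac67\dist(\sqrt\phi\,w_b,\cl L)^2.
\]
By \eqref{ports} we have a $\frac{48}{49}\epsilon$-system. Hence $\epsilon$-systems exist for every $\epsilon>0$.

Now start from an $\epsilon$-system and form the old vectors as above, but adjoin only the vectors $\sqrt\phi\,w_b$. Again the Bessel bound is $1$ and the squared norms exceed $0.505$. Consider a splitting into two independent sets. Adding \eqref{ports} for the two sets, we find a $b$ such that $\sqrt\phi\,w_b$ is within squared distance $3\epsilon$ of the span of the old vectors of each set. The set that contains this vector has no lower Riesz bound greater than $3\epsilon$.

This family can be enlarged to a Parseval frame, as in \cite{BCMS}. If $\Sigma$ is its frame operator on $\bb C^h$, then $(I-\Sigma)\oplus I_{2h}$ has trace at least $2h$. By the Schur--Horn theorem it is the frame operator of $3h$ vectors of equal squared norm at least $2/3$, which we adjoin.

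The orthogonal direct sum of these Parseval frames, over a sequence $\epsilon\to0$, is not a union of two Riesz basic sequences. Its Gram matrix $P$ is a projection, and $I-P$ has diagonal entries less than $0.495$. In any partition into two sets, one set $S$ is not Riesz, and then $\|P_S(I-P)P_S\|=1$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm2}, the least number of Riesz sets for $A$ that cover $\bb Z^N$ is $\lceil1/|A|\rceil$ whenever $1/|A|$ is not an integer. If $1/|A|$ is an integer $r$, the least number is $r$ or $r+1$, and $|A|$ alone does not decide which. The interval $[0,1/r]$ needs only the $r$ residue classes. On the other hand, there is a bounded subset of $\bb R$ with no exponential Riesz sequence of critical upper density \cite{KNO,EV}. For large $r$, a rescaled copy of it of measure $1/r$ fits in $[0,1]$ and needs $r+1$ sets.
\end{remark}

\begin{remark}
For $N=1$ and $r=\lfloor1/|A|\rfloor+1$, Theorem~\ref{thm2}(2) gives a Riesz set with one point in each interval $[jr,(j+1)r)$, and hence with gaps at most $2r-1$. We have no such explicit bound for all the sets of an optimal partition at once. In particular, we do not know whether they can all be chosen with one point in each of these intervals.
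\end{remark}

For arbitrary Bessel sequences, Theorem~\ref{thm4} and \cite{BCMS} place the threshold for two sets between $0.505$ and $0.75$. We have not determined its value, nor whether invariance is needed in Theorem~\ref{thm1} when $r\ge3$.

\begin{thebibliography}{99}

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. London Math. Soc. 101 (2010).

\bibitem{BCMS} M. Bownik, P. Casazza, A. Marcus and D. Speegle, \emph{Improved bounds in Weaver and Feichtinger conjectures}, J. Reine Angew. Math. 749 (2019).

\bibitem{BL} M. Bownik and I. Londner, \emph{On syndetic Riesz sequences}, Israel J. Math. 233 (2019).

\bibitem{BV1} M. Bownik and J. T. van Velthoven, \emph{On exponential frames near the critical density}, arXiv:2411.19562.

\bibitem{BV2} M. Bownik and J. T. van Velthoven, \emph{Riesz sequences near the critical density}, arXiv:2609.21589.

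\bibitem{CL} X. Chen and B. Liu, \emph{Explicit bounds for restricted invertibility with prescribed group cardinalities}, arXiv:2610.15583.

\bibitem{Cs} P. Csikv\'ari, \emph{Matchings in vertex-transitive bipartite graphs}, Israel J. Math. 215 (2016).

\bibitem{EV} U. Enstad and J. T. van Velthoven, \emph{Exponential frames and Riesz sequences at the critical density}, arXiv:2511.20438.

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007).

\bibitem{KNO} G. Kozma, S. Nitzan and A. Olevskii, \emph{A set with no Riesz basis of exponentials}, Rev. Mat. Iberoam. 39 (2023).

\bibitem{Lan} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967).

\bibitem{La} W. Lawton, \emph{Minimal sequences and the Kadison--Singer problem}, Bull. Malays. Math. Sci. Soc. 33 (2010).

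\bibitem{LR} J. Leake and M. Ravichandran, \emph{Mixed determinants and the Kadison--Singer problem}, Math. Ann. 377 (2020).

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015).

\bibitem{MSS3} A. Marcus, D. Spielman and N. Srivastava, \emph{Interlacing families III: Sharper restricted invertibility estimates}, Israel J. Math. 247 (2022).

\bibitem{NO} S. Nitzan and A. Olevskii, \emph{Revisiting Landau's density theorems for Paley--Wiener spaces}, C. R. Math. Acad. Sci. Paris 350 (2012).

\bibitem{Pa} V. I. Paulsen, \emph{Syndetic sets, paving and the Feichtinger conjecture}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Wa} D. G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. 48 (2011).

\end{thebibliography}

\end{document}
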